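# Multistep methods of every order dissipate the original energy of semilinear gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known energy laws for high-order multistep discretizations of phase-field equations concern a modified energy, and they reach order eight. We prove that the unmodified schemes dissipate the original energy, at every step and for all time. The identity $\frac{d}{dt}E(u)=-|u'|^2$ is reproduced with a relative error that tends to zero with the step size, uniformly on $[0,\infty)$. This holds for every strictly $A_0$-stable implicit or implicit–explicit linear multistep method, provided that the initial dissipation rate is finite and the starting values are consistent. The class contains BDF1–BDF6 and linearly implicit methods of every order. No global Lipschitz condition and no CFL condition is needed. We also show that $A_0$-stability is necessary and that the regularity assumption on the data is sharp.

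## 1. Introduction

A gradient flow $u'=-E'(u)$ satisfies $\frac{d}{dt}E(u)=-|u'|^2$. Which time discretizations inherit this law? For multistep methods the literature proves a substitute: a *modified* energy, which involves several time levels, decreases.

**Previous results.**

- Modified energies for BDF1–BDF3 are due to Elliott and Stuart [4]. Stuart and Humphries [18, §5.6] conjectured that $A(\alpha)$-stability implies gradient stability.
- Bouchriti, Pierre and Alaa [2] treated BDF4 and BDF5. Liao and Kang [11] found sharper, explicit modified energies for BDF3–BDF5 applied to the phase field crystal (PFC) equation, and observed that their construction cannot work for BDF6. Implicit–explicit (IMEX) BDF schemes are treated in [9].
- The strongest results we know are those of Quan, Wang, Wang and Xu. In [14] they prove that testing with $u^n-u^{n-1}$ meets a barrier at order six. In [15] they use general multipliers to obtain modified energies for IMEX-BDF6, for a method of order seven and for a method of order eight. They assume a globally Lipschitz nonlinearity, and their sufficient conditions are checked method by method.
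- Decay of the *original* energy is known for several classes of one-step methods [6, 10, 16]. For BDF2 one has an "almost diminishing" property [13]. We know of no previous theorem giving all-time monotonicity of the original phase-field energy for the standard BDF$k$ scheme with any $k\ge2$.

**New results.**

1. Every strictly $A_0$-stable method dissipates the original energy for all time, at asymptotically the correct rate (Theorem 1 and Corollary 2).
2. For arbitrary starting values, every such method has a modified energy law. The modified energy is $E$ plus a nonnegative quadratic form in the increments (Theorem 3).
3. There is no order barrier. Apart from methods with borderline roots, $A_0$-stability is necessary and sufficient (Theorem 4).

Error estimates cannot give the first result, since they deteriorate with time while the dissipation rate becomes arbitrarily small. Our results are for constant steps and constant mobility, and we do not compute numerical values of the step-size thresholds.

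**Idea of the proof.** The defect in the energy identity is small relative to the dissipation as long as $\tau$ times the Dirichlet quotient of the *velocity* is small. Consider formally the exact flow, with $v=u'$ and $\Lambda=\langle E''(u)v,v\rangle/|v|^2$. Then $|v|'=-\Lambda|v|$, and $\Lambda'\le 2K\Lambda^{3/2}|v|$ when $\Lambda\ge1$. Hence $\sqrt\Lambda+K|v|$ does not increase while $\Lambda\ge1$, and $\Lambda$ stays bounded for all time.

We construct a version of this argument that survives parasitic roots and explicit treatment of the nonlinearity. Dirichlet quotients and logarithmic convexity are classical [1, 5], and our use of invariant cones is in the spirit of [12].

## 2. Setting and results

### The equation

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $A\ge0$ be self-adjoint. Put $V=D(A^{1/2})$, so that $V\subset H\subset V'$. For $0<\tau\le1$ write
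$$a(x)=|A^{1/2}x|^2,\qquad \|x\|^2=|x|^2+a(x),\qquad |x|_\tau^2=|x|^2+\tau a(x).$$
We consider
$$u'+Au+f(u)=0,\qquad E(u)=\tfrac12a(u)+F(u),\qquad f=F',\quad F\in C^2(V).$$

**Assumption (F).** There are $s\in[0,1)$, a seminorm on $V$ with $|x|_*\le|x|^{1-s}\|x\|^s$, and a nondecreasing function $L$, such that for $\|u\|,\|\tilde u\|\le R$:

- (F1) $|F(u)|\le L(R)$, $\ |\langle f(u),x\rangle|\le L(R)|x|_*$, and $|\langle f'(u)x,y\rangle|\le L(R)|x|_*|y|_*$.
- (F2) $|\langle (f'(u)-f'(\tilde u))x,y\rangle|\le L(R)\|u-\tilde u\|\,\|x\|\,\|y\|$.

In addition, for all $u\in V$ and $R>0$:

- (F3) $E(u)\le R$ implies $\|u\|\le L(R)$.

By (F1) and (F3), $E$ is bounded below.

**Examples.** Take a torus of dimension at most three and a quartic polynomial $\Psi$ with positive leading coefficient. A dot denotes mean zero; a conserved mean is absorbed into $\Psi$.

| Model | $H$ | $V$ | $a(u)$ | $F(u)$ | $s$ |
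|---|---|---|---|---|---|
| Allen–Cahn | $L^2$ | $H^1$ | $\epsilon^2\int\lvert\nabla u\rvert^2$ | $\int\Psi(u)$ | $3/4$ |
| Cahn–Hilliard | $\dot H^{-1}$ | $\dot H^1$ | $\epsilon^2\int\lvert\nabla u\rvert^2$ | $\int\Psi(u)$ | $7/8$ |
| PFC | $\dot H^{-1}$ | $\dot H^2$ | $\int((1+\Delta)u)^2$ | $\int\Psi(u)$ | $7/12$ |
| Thin-film epitaxy | $\dot L^2$ | $\dot H^2$ | $\epsilon^2\int(\Delta u)^2$ | $\frac14\int(\lvert\nabla u\rvert^2-1)^2$ | $7/8$ |

Here $|x|_*$ is a multiple of $\|x\|_{L^4}$, or of $\|\nabla x\|_{L^4}$ in the last row. Conditions (F1) and (F2) follow from Hölder's inequality, the embedding $H^{3/4}\subset L^4$ and interpolation. Condition (F3) follows from $\Psi(u)\ge u^2-C$ and Poincaré's inequality.

Assumption (F) passes, with the same $s$ and $L$, to every finite-dimensional subspace of $V$ equipped with the inner product of $H$. All constants below are therefore independent of the mesh for such Galerkin discretizations.

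### The methods

Let $\rho,\sigma,\gamma$ be real polynomials of degree at most $k$, with coefficients $\rho_j,\sigma_j,\gamma_j$. We assume consistency:
$$\rho(\zeta)=(1-\zeta)b(\zeta),\qquad b(1)=\sigma(1)=\gamma(1)=1 .$$
The scheme is
$$\sum_{j=0}^k\Big(\frac{\rho_j}{\tau}u^{n-j}+\sigma_jAu^{n-j}+\gamma_jf(u^{n-j})\Big)=0,\qquad n\ge k. \tag{1}$$
It is fully implicit if $\gamma=\sigma$, and linearly implicit if $\gamma_0=0$. We write $v^n=(u^n-u^{n-1})/\tau$.

The method is *$A_0$-stable* if $\rho+z\sigma$ has no zero in $|\zeta|\le1$ for any $z>0$. We use the strict version of this condition.

**Assumption (S).** The method is $A_0$-stable, and $b$ and $\sigma$ have no zero in $|\zeta|\le1$.

Under (S) we have $\rho_0=b_0>0$ and $\sigma_0>0$. No condition is placed on $\gamma$. BDF$k$ has $\rho=\sum_{j=1}^k(1-\zeta)^j/j$ and $\sigma=1$. For $k\le6$ it is strongly zero-stable and $A(\alpha)$-stable with $\alpha>0$ [7, 8], so it satisfies (S).

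If $\gamma_0\ne0$, the solution of (1) means the unique solution in a fixed ball of $V$, constructed in Section 4. When the step equation is globally uniquely solvable, as for the PFC scheme of [11], this is its solution.

### The results

Let $w=-Au^0-f(u^0)$ be the initial velocity, and suppose $w\in H\setminus\{0\}$. This says that the initial dissipation rate is finite and that $u^0$ is not an equilibrium. Put $p=(1+\tau A)^{-1}w$ and define the *starting defect*
$$\eta=\frac1{|w|}\Big(|w-p|+\sqrt{\tau a(p)}+\max_{1\le j<k}|v^j-p|_\tau\Big).$$
The maximum is omitted when $k=1$.

**Theorem 1 (original energy).** *Assume (F) and (S). There are $\eta_0,C>0$, depending only on the method, and for each $R$ there are $\tau_0,K>0$, depending only on the method and on $s,L,R$, with the following property. Suppose*
$$\tau\le\tau_0,\qquad \eta\le\eta_0,\qquad 0<|w|\le R,\qquad \|u^j\|\le R\quad(0\le j<k).$$
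*Then the solution of (1) exists for all $n$, and for every $n\ge1$*
$$\Big|E(u^n)-E(u^{n-1})+\tau|v^n|^2\Big|\le\big(C\eta+K\sqrt\tau\big)\,\tau|v^n|^2\le\frac\tau2|v^n|^2. \tag{2}$$
*In particular, $E(u^n)\le E(u^{n-1})-\frac\tau2|v^n|^2$ for all $n\ge1$.*

**Corollary 2.** *Assume (F) and (S). Fix $u^0\in V$ with $w\in H\setminus\{0\}$, and let $u(t)$ be the exact solution. Suppose $|u^j-u(j\tau)|_\tau=o(\tau)$ for $1\le j<k$. Then $\eta\to0$ as $\tau\to0$. Hence, for all sufficiently small $\tau$, the original energy is nonincreasing for all time, and the relative error in (2) tends to zero uniformly in $n$.*

This covers the BDF3–BDF5 schemes of [11], the BDF6 scheme excluded there, and their IMEX versions with the untruncated cubic nonlinearity.

**Theorem 3 (arbitrary starting values).** *Assume (F1), (F3) and (S). There are a constant $M_0$, depending only on the method, and a nonnegative quadratic form $W$ on $V^k$, depending only on the method and on $\tau A$, with the following property. For each $R$ there is $\tau_0>0$, depending only on the method and on $s,L,R$, such that if*
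$$\tau\le\tau_0,\qquad \|u^j\|\le R\ \ (0\le j<k),\qquad \sqrt\tau\,|v^j|\le R\ \ (1\le j<k),$$
*then the solution exists and is bounded in $V$, uniformly in $n$ and $\tau$. Moreover,*
$$\mathcal E^n=E(u^n)+M_0\tau W(v^n,\dots,v^{n-k+1})$$
*satisfies*
$$\mathcal E^n\le\mathcal E^{n-1}-\tfrac\tau2|v^n|^2,\qquad n\ge k+1. \tag{3}$$
*If the bound on $f'$ in (F1) is independent of $R$, then (3) holds under a step restriction independent of the starting values.*

**Theorem 4 (which methods).**

1. *For every $k$ there is a linearly implicit $k$-step method of order $k$ that satisfies (S).*
2. *Suppose $b\sigma$ has no zero on the unit circle. Then the conclusion of Theorem 1 holds for all problems satisfying (F) if and only if the method is $A_0$-stable.*

### Conventions

Constants $c,C>0$ depend only on the method. Constants $K$ may also depend on $s,L,R$. Unnumbered constants may change from line to line. We always assume that $\tau$ is small, meaning $\tau\le1/K$.

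For a tuple $X=(x_0,\dots,x_m)$ with $m\le k$, the quantities $|X|^2$, $a(X)$, $\|X\|^2$, $|X|_\tau^2$ and $|X|_*^2$ are sums over the entries. Put
$$D(X)=\sum_{j<m}|x_j-x_{j+1}|^2+\tau a(X).$$
For each $j$,
$$D(X)\le C|X|_\tau^2,\qquad |X|_\tau^2\le C\big(|x_j|^2+D(X)\big). \tag{4}$$
Since $s<1$, Young's inequality gives, for any given $K$ and $c$, a constant $K'$ with
$$K\tau|X|_*^2\le K\tau|X|_*\|X\|\le c\,\tau a(X)+K'\tau|X|^2. \tag{5}$$
For a sequence $(x^n)$ we write
$$\mathbf x^n=(x^n,\dots,x^{n-k+1}),\qquad \bar{\mathbf x}^n=(x^n,\dots,x^{n-k}).$$

## 3. A Lyapunov form for the linear scheme

**Lemma 5.** *Under (S) there is a quadratic form $W$ on $V^k$ with*
$$c|X|_\tau^2\le W(X)\le C|X|_\tau^2$$
*such that, whenever $\sum_{j=0}^k(\rho_j+\tau\sigma_jA)x^{n-j}=h\in V'$,*
$$W(\mathbf x^n)-W(\mathbf x^{n-1})+D(\bar{\mathbf x}^n)\le C\|h\|_{V'}\|\bar{\mathbf x}^n\|. \tag{6}$$

*Proof.* We first treat the scalar case. For a real vector $x$, let $x'$ be $x$ without its last entry, and $x''$ be $x$ without its first entry. For $x=(x_0,\dots,x_k)$ and $z\ge0$, put
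$$y_j=x_j-x_{j+1}\quad(0\le j<k),\qquad h=\sum_j(\rho_j+z\sigma_j)x_j.$$
We construct quadratic forms $G_z$ on $\mathbb R^k$, piecewise continuous in $z$ and uniformly comparable to $(1+z)|\cdot|^2$, such that
$$G_z(x')-G_z(x'')+|y|^2+z|x|^2\le C|h||x|. \tag{7}$$

It suffices to prove (7) when $h=0$. Indeed, replacing $x_0$ by $x_0-h/(\rho_0+z\sigma_0)$ reduces to that case. This moves $x$ by at most $C|h|/(1+z)\le C|x|$. The left side of (7) is a quadratic form of norm at most $C(1+z)$, so it changes by at most $C|h||x|$. Assume now that $h=0$.

*Small $z$.* Put $\beta=\sum_{j<k}b_jy_j=-z\sum_j\sigma_jx_j$. By (S), the companion matrix $T$ of the recurrence $\sum_j b_jy_j=0$ has spectral radius less than one. Let $\Pi(Y)=\sum_{m\ge0}|T^mY|^2$ on $\mathbb R^{k-1}$. We have $|y'-Ty''|\le C|\beta|$ and $|y|\le C(|y''|+|\beta|)$. Therefore
$$\Pi(y')-\Pi(y'')\le-c|y|^2+C\beta^2.$$
For $k=1$ this holds with $\Pi=0$.

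Let $\mu(X)=\sum_{j<k}b_jX_j$ for $X\in\mathbb R^k$. Then $\mu(x')-\mu(x'')=\beta$. By consistency, each of $\mu(x')$, $\mu(x'')$ and $\sum_j\sigma_jx_j$ equals $x_0+O(|y|)$. Hence
$$\mu(x')^2-\mu(x'')^2\le-zx_0^2+Cz|y|^2,\qquad \beta^2\le Cz^2(x_0^2+|y|^2).$$
The form $G(x')=\mu(x')^2+\Pi(y')$ is positive definite on $\mathbb R^k$, because $\mu(1,\dots,1)=1$. For some $z_0>0$ and all $z\le z_0$ we obtain
$$G(x')-G(x'')\le-c\big(|y|^2+z|x|^2\big).$$
For these $z$, take $G_z$ to be a large fixed multiple of $G$.

*Large $z$.* The polynomial $(\rho+z\sigma)/(1+z)$ depends continuously on $z\in[z_0,\infty]$ and has no zero in the closed unit disc. Its companion matrix $T_z$, for which $x'=T_zx''$, is therefore continuous in $z$ and has spectral radius less than one. By compactness, $|T_z^m|\le Cq^m$ with $q<1$ independent of $z$. Put
$$G_z(X)=C'(1+z)\sum_{m\ge0}|T_z^mX|^2.$$
Then $G_z(x')-G_z(x'')=-C'(1+z)|x''|^2$. Since $|x|\le C|x''|$, (7) holds for large $C'$.

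Finally, by the spectral theorem we may represent $A$ as multiplication by a function $\lambda\ge0$ on an $L^2$ space. Put $W(X)=\int G_{\tau\lambda}(X)$. Integrate (7) and apply the Cauchy–Schwarz inequality with weights $(1+\lambda)^{\pm1}$. This gives (6). ∎

We will use a perturbed form of (6). Suppose
$$\sum_j(\rho_j+\tau\sigma_jA+\tau\gamma_jB_{n-j})x^{n-j}=h,\qquad |\langle B_mx,y\rangle|\le K|x|_*|y|_*.$$
Moving the $B$ terms to the right adds $K\tau|\bar{\mathbf x}^n|_*\|\bar{\mathbf x}^n\|$ to the right side of (6). By (5) and (4),
$$W(\mathbf x^n)-W(\mathbf x^{n-1})+\tfrac12D(\bar{\mathbf x}^n)\le K\tau|x^n|^2+C\|h\|_{V'}\|\bar{\mathbf x}^n\|. \tag{8}$$

## 4. The modified energy

Define the symmetric operators
$$B_n=\int_0^1f'(u^{n-1}+t\tau v^n)\,dt,$$
so that $f(u^n)-f(u^{n-1})=\tau B_nv^n$. Subtracting consecutive instances of (1) gives
$$\sum_{j=0}^k(\rho_j+\tau\sigma_jA+\tau\gamma_jB_{n-j})v^{n-j}=0,\qquad n\ge k+1. \tag{9}$$
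Write $W_n=W(\mathbf v^n)$, $D_n=D(\mathbf v^n)$ and $\bar D_n=D(\bar{\mathbf v}^n)$. Note that $D_n\le\bar D_n$.

**Lemma 6.** *Suppose $\|u^0\|,\dots,\|u^n\|\le R_1$, and let $K$ depend on $R_1$. For $n\ge k$,*
$$\big|E(u^n)-E(u^{n-1})+\tau|v^n|^2\big|\le\tau\Big(C|v^n|\sqrt{D_n}+CD_n+K\tau|v^n|^2\Big). \tag{10}$$
*For $n\ge k+1$,*
$$W_n-W_{n-1}+\tfrac12\bar D_n\le K\tau|v^n|^2, \tag{11}$$
$$\bar D_n\le CD_{n-1}+K\tau|v^{n-1}|^2. \tag{12}$$

*Proof.* Let $\xi_t=u^{n-1}+t\tau v^n$. Then $E(u^n)-E(u^{n-1})=\tau\int_0^1\langle E'(\xi_t),v^n\rangle\,dt$. By (1) and consistency,
$$E'(\xi_t)+v^n=\sum_{j<k}b_j(v^n-v^{n-j})+\sum_j\sigma_jA(\xi_t-u^{n-j})+\sum_j\gamma_j\big(f(\xi_t)-f(u^{n-j})\big).$$
Each $\xi_t-u^{n-j}$ is $\tau$ times a linear combination of the entries of $\mathbf v^n$ with bounded coefficients. Tested with $v^n$, the three sums are therefore bounded by $C|v^n|\sqrt{D_n}$, $C\tau a(\mathbf v^n)$ and $K\tau|\mathbf v^n|_*^2$. Now (5) and (4) give (10).

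Inequality (11) is (8) applied to (9).

For (12), put $y=v^n-v^{n-1}$ and rewrite (9) as
$$(\rho_0+\tau\sigma_0A)y=-\sum_{j=1}^{k-1}b_j(v^{n-j}-v^{n-j-1})-\tau A\Big(\sigma_0v^{n-1}+\sum_{j\ge1}\sigma_jv^{n-j}\Big)-\tau\sum_j\gamma_jB_{n-j}v^{n-j}.$$
Testing with $y$ gives
$$c|y|_\tau^2\le C\sqrt{D_{n-1}}\,|y|_\tau+K\tau\big(|\mathbf v^{n-1}|_*^2+|y|_*^2\big).$$
By (5) and (4), $|y|_\tau^2\le CD_{n-1}+K\tau|v^{n-1}|^2$. Since $\bar D_n\le3D_{n-1}+2|y|_\tau^2$, (12) follows. ∎

**Proof of Theorem 3.** Under the hypothesis of Lemma 6, (10) gives
$$E(u^n)-E(u^{n-1})\le\tau\Big(\big(-\tfrac34+K\tau\big)|v^n|^2+\tfrac12M_0D_n\Big),$$
with $M_0$ depending only on the method. Adding $M_0\tau$ times (11) proves (3). It remains to construct the solution and to bound it.

*Solvability.* Let $S=\rho_0+\tau\sigma_0A$. The operators $S^{-1}(\rho_j+\tau\sigma_jA)$ have norm at most $C$ on $V$. Suppose $|\langle g,x\rangle|\le|x|_*$ for all $x$, and put $y=\tau S^{-1}g$. Then
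$$c|y|_\tau^2\le\tau|y|_*\le\tau^{1-s/2}|y|_\tau,\qquad\text{so}\qquad \|y\|\le C\tau^{(1-s)/2}.$$
Thus (1) is a fixed-point equation $u^n=u_{\rm lin}+N(u^n)$, where $\|u_{\rm lin}\|\le C_0\max_{j\ge1}\|u^{n-j}\|$ with $C_0\ge1$, and $N$ collects the terms containing $f$.

Suppose the previous $k$ values have norm at most $R_0$. On the ball of radius $R_1=C_0R_0+1$, the supremum norm and the Lipschitz constant of $N$ are at most $CL(R_1)\tau^{(1-s)/2}$, which is at most $\frac12$ for small $\tau$. So there is a unique solution in this ball, and it satisfies $\|u^n\|\le C_0\max_{j\ge1}\|u^{n-j}\|+1$.

*The first step.* We have $\|u^k\|\le C_0R+1$. Test (1) at $n=k$ with $\tau v^k=u^k-u^{k-1}$:
$$b_0\tau|v^k|^2\le C\tau|v^k|\sum_{1\le j<k}|v^j|+K.$$
Hence $\tau|\mathbf v^k|_\tau^2\le K$, and $\mathcal E^k\le R_*$ for some $R_*>0$ depending only on the method, $L$ and $R$.

*Induction.* Set $R_0=\max\{C_0R+1,L(R_*)\}$. Let $n\ge k+1$, and suppose $u^0,\dots,u^{n-1}$ have norm at most $R_0$. Then $u^n$ exists and has norm at most $R_1$, so (3) holds up to index $n$. Thus $E(u^n)\le\mathcal E^n\le R_*$, and (F3) gives $\|u^n\|\le R_0$.

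If the bound on $f'$ is global, then $N$ is a contraction on all of $V$. Lemma 6 uses no other bound on $F$, so the last assertion follows. ∎

Since $E$ is bounded below, (3) gives $\tau\sum_{n>k}|v^n|^2\le K$. Summing (11), we obtain
$$\sup_{n\ge k}W_n\le W_k+K. \tag{13}$$

## 5. The Dirichlet quotient of the velocity stays small

By (10), Theorem 1 reduces to showing that $D_n/|v^n|^2$ is small for all $n$. The following proposition is the main step.

**Proposition 7.** *Assume (F), (S), the hypotheses of Theorem 3, and $|v^j|_\tau\le2R$ for $1\le j\le k$. There are $\theta_0>0$, depending only on the method, and a constant $K_2$ with the following property. If*
$$K_2\tau\le\theta\le\theta_0\qquad\text{and}\qquad\bar D_{k+1}\le\theta|v^{k+1}|^2,$$
*then $\bar D_n\le C\theta|v^n|^2$ for all $n\ge k+1$.*

### A family of almost invariant cones

For $0\le\ell\le\frac12$ put
$$r=1-\ell,\qquad e^n=v^n-rv^{n-1},\qquad P_n=\rho(1/r)+\tau\sigma(1/r)A+\tau\gamma(1/r)B_n.$$
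For $n\ge k+1$ define
$$Q_n(\ell)=\tfrac12\langle P_nv^n,v^n\rangle+M\,W(\mathbf e^n),$$
with $M$ chosen below. The quantity $r^{-2n}Q_n$ plays the role of a modified energy for the rescaled velocities $r^{-n}v^n$. It is indefinite, because $\rho(1/r)\approx-\ell$. For $n\ge k+2$ put
$$\omega_n=\|\bar{\mathbf v}^n\|+\|\bar{\mathbf v}^{n-1}\|.$$

**Lemma 8.** *There are $M$, $C_1\ge1$ and $\delta\in(0,\frac12]$, depending only on the method, and a constant $K_1\ge1$, such that the following hold for $K_1\tau\le\ell\le\delta$ and $n\ge k+1$.*

- (a) *If $n\ge k+2$, then $Q_n(\ell)\le r^2Q_{n-1}(\ell)+K_1\tau^2\omega_n^3$.*
- (b) *If $Q_n(\ell)\le0$, then $\bar D_n\le C_1\ell|v^n|^2$.*
- (c) *If $C_1\bar D_n\le\ell|v^n|^2$, then $Q_n(\ell)\le0$.*
- (d) *If $\bar D_n\le\delta|v^n|^2$, then $\frac{d}{d\ell}Q_n(\ell)\le-\frac14|v^n|^2$.*

*Proof.* By consistency,
$$\rho(1/r)=-\ell+O(\ell^2),\qquad \tfrac{d}{d\ell}\rho(1/r)=-1+O(\ell),\qquad\sigma(1/r)=1+O(\ell).$$
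By telescoping,
$$r^{-j}v^n-v^{n-j}=\sum_{i=0}^{j-1}r^{i-j}e^{n-i},\qquad 0\le j\le k. \tag{14}$$
By (F2),
$$\|B_m-B_{m-1}\|_{V\to V'}\le K\tau\big(\|v^m\|+\|v^{m-1}\|\big). \tag{15}$$

*Proof of (a).* Put
$$I=\tfrac12\langle P_nv^n,v^n\rangle-\tfrac12r^2\langle P_{n-1}v^{n-1},v^{n-1}\rangle.$$
Since $P_n$ is symmetric and $rv^{n-1}=v^n-e^n$,
$$I=\langle P_nv^n,e^n\rangle-\tfrac12\langle P_ne^n,e^n\rangle+\tfrac12r^2\langle(P_n-P_{n-1})v^{n-1},v^{n-1}\rangle. \tag{16}$$
By (9),
$$P_nv^n=\sum_j(\rho_j+\tau\sigma_jA+\tau\gamma_jB_n)(r^{-j}v^n-v^{n-j})+\tau\sum_j\gamma_j(B_n-B_{n-j})v^{n-j}. \tag{17}$$

Insert (14) in (17). In the part containing the $\rho_j$, the coefficient of $e^{n-i}$ is
$$\sum_{j>i}\rho_jr^{i-j}=-b_i+O(\ell).$$
Since $\sum_i b_i=1$, this part, tested with $e^n$, is at most
$$-|e^n|^2+C|e^n|\sqrt{D(\mathbf e^n)}+C\ell|\mathbf e^n|^2.$$
The rest of the first sum in (17), tested with $e^n$, and the middle term of (16) are together at most
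$$C\ell|e^n|^2+C\tau a(\mathbf e^n)+K\tau|\mathbf e^n|_*^2.$$
By (15), the last terms of (16) and (17) contribute at most $K\tau^2\omega_n^3$. Using (4) and (5), we conclude that
$$I\le\big(-\tfrac34+C\ell+K\tau\big)|e^n|^2+C_2D(\bar{\mathbf e}^n)+K\tau^2\omega_n^3, \tag{18}$$
where $C_2>0$ does not depend on $M$.

Next, subtract $r$ times (9) at index $n-1$ from (9) at index $n$:
$$\sum_j(\rho_j+\tau\sigma_jA+\tau\gamma_jB_{n-j})e^{n-j}=-r\tau\sum_j\gamma_j(B_{n-j}-B_{n-j-1})v^{n-j-1}.$$
By (15), the right side has $V'$ norm at most $K\tau^2\omega_n^2$. Also $\|\bar{\mathbf e}^n\|\le\omega_n$, and by (4),
$$(1-r^2)W(\mathbf e^{n-1})\le C\ell\big(|e^n|^2+D(\bar{\mathbf e}^n)\big).$$
So (8) gives
$$W(\mathbf e^n)-r^2W(\mathbf e^{n-1})\le\big(-\tfrac12+C\ell\big)D(\bar{\mathbf e}^n)+(C\ell+K\tau)|e^n|^2+K\tau^2\omega_n^3. \tag{19}$$
Fix $M=4C_2$ and add $M$ times (19) to (18). For small $\delta$ and $\tau$, the coefficients of $|e^n|^2$ and $D(\bar{\mathbf e}^n)$ are negative. This proves (a).

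*Proof of (b) and (c).* From $e^m=(v^m-v^{m-1})+\ell v^{m-1}$ and (4),
$$|\mathbf e^n|_\tau^2\le C\big(\bar D_n+\ell^2|v^n|^2\big). \tag{20}$$
Conversely, (14) gives
$$\bar D_n\le C\big(|\mathbf e^n|_\tau^2+\tau a(v^n)+\ell^2|v^n|^2\big).$$
For small $\delta$ we have $\frac12\le\sigma(1/r)\le2$. By (5),
$$\tau|\gamma(1/r)\langle B_nv^n,v^n\rangle|\le\tfrac14\tau a(v^n)+K\tau|v^n|^2.$$
Combining these bounds,
$$c\bar D_n-(C\ell+K\tau)|v^n|^2\le Q_n(\ell)\le C\bar D_n+\big(-\tfrac\ell2+C\ell^2+K\tau\big)|v^n|^2.$$
Choose $\delta$ small and $K_1$ large, so that $C\ell^2+K\tau\le\ell/4$. Then (b) and (c) hold for large $C_1$.

*Proof of (d).* We have $d\mathbf e^n/d\ell=\mathbf v^{n-1}$. Using (5),
$$\tfrac{d}{d\ell}Q_n\le\big(-\tfrac12+C\ell+K\tau\big)|v^n|^2+C\tau a(v^n)+C|\mathbf e^n|_\tau|\mathbf v^{n-1}|_\tau.$$
By (20) and (4), the right side is at most $(-\frac12+C\sqrt\delta+K\tau)|v^n|^2$. Decreasing $\delta$ proves (d). ∎

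### Proof of Proposition 7

Call $n\ge k+1$ *good* if $\bar D_n\le\theta|v^n|^2$, and *bad* otherwise. The index $k+1$ is good. It suffices to consider a good index $m$ followed by bad indices $m+1,\dots,N$, and to bound $\bar D_N$. We take $\theta_0\le1$ and $K_2\ge K_1$.

*Step 1: a run of bad indices has small total length in $V$.* Let $n$ be bad. Then $\bar D_n>0$ and $|v^n|^2<\bar D_n/\theta$. If $K_2$ is large, (11) gives
$$W_{n-1}-W_n\ge\tfrac14\bar D_n.$$
By (4), $W_{n-1}\le C\bar D_n/\theta$. Hence
$$\sqrt{W_{n-1}}-\sqrt{W_n}\ge\frac{W_{n-1}-W_n}{2\sqrt{W_{n-1}}}\ge c\sqrt{\theta\bar D_n}.$$
Since $\theta\ge\tau$, (4) also gives $\tau\|\bar{\mathbf v}^n\|^2\le C\bar D_n$. Therefore
$$\tau\|\bar{\mathbf v}^n\|\le C\sqrt{\tau/\theta}\,\big(\sqrt{W_{n-1}}-\sqrt{W_n}\big).$$
At the good index, $\tau\|\bar{\mathbf v}^m\|^2\le C|v^m|^2\le CW_m$. Summing and using (13), we obtain
$$\sum_{n=m+1}^N\tau\omega_n\le C\sqrt{\tau W_m/\theta}\le K\sqrt{\tau/\theta}. \tag{21}$$
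The constant $K$ here is independent of $m$, $N$ and $K_2$.

*Step 2: widening the cone.* Define
$$\ell_m=C_1\theta,\qquad \ell_n=\ell_{n-1}(1+K_3\tau\omega_n)\quad(m<n\le N).$$
The constant $K_3$ is fixed below, independently of $K_2$. By (21), for large $K_2$ and small $\theta_0$,
$$K_1\tau\le\ell_n\le2C_1\theta\le\delta\qquad(m\le n\le N).$$
We claim that $Q_n(\ell_n)\le0$ for $m\le n\le N$. For $n=m$ this is Lemma 8(c).

Suppose the claim holds at $n-1$, and write $\ell=\ell_{n-1}$. By (b), $\bar D_{n-1}\le C_1\ell|v^{n-1}|^2$. Since $\ell\ge K_2\tau$, (12) gives $\bar D_n\le C\ell|v^{n-1}|^2$ for large $K_2$. For small $\theta_0$ this implies $|v^n-v^{n-1}|\le\frac12|v^{n-1}|$, so $|v^{n-1}|\le2|v^n|$. Using (4) and $\tau\le\ell$, we get
$$\bar D_n\le C_3\ell|v^n|^2,\qquad\tau\omega_n^2\le C_3\ell|v^n|^2,$$
with $C_3$ depending only on the method.

By (a) and the induction hypothesis,
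$$Q_n(\ell)\le C_3K_1\,\tau\omega_n\,\ell|v^n|^2.$$
For small $\theta_0$ we have $C_3\ell\le\delta$, so (d) applies on the interval $[\ell,\ell_n]$. It gives
$$Q_n(\ell_n)\le\big(C_3K_1-\tfrac14K_3\big)\,\tau\omega_n\,\ell|v^n|^2.$$
The choice $K_3=4C_3K_1$ proves the claim.

Finally, (b) gives $\bar D_N\le2C_1^2\theta|v^N|^2$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Take $\eta_0\le1$ and $\tau_0\le\frac14$. Then $|v^j|\le2|w|\le2R$ for $1\le j<k$, so Theorem 3 applies.

We first estimate $y=v^k-p$. At $n=k$, the scheme reads
$$\sum_{j<k}b_j(v^{k-j}-p)+\sum_j\sigma_jA(u^{k-j}-u^0)+\sum_j\gamma_j\big(f(u^{k-j})-f(u^0)\big)=w-p.$$
Insert $u^j-u^0=\tau(v^1+\dots+v^j)$ and $v^k=p+y$, and test with $y$:
$$c|y|_\tau^2\le C\eta|w|\,|y|_\tau+K\tau\Big(|p|_*^2+\sum_{1\le j<k}|v^j|_*^2+|y|_*^2\Big).$$
By (5), $|y|_\tau^2\le(C\eta^2+K\tau)|w|^2$. Thus, with $\varepsilon=C\eta+K\sqrt\tau$,
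$$|v^j-w|+\sqrt{\tau a(v^j)}\le\varepsilon|w|,\qquad1\le j\le k. \tag{22}$$

Choose $\eta_0$ and $\tau_0$ so that $\varepsilon$ is small. Then $|w|\le2|v^j|$ and $|v^j|_\tau\le2R$ for $1\le j\le k$, and $D_k\le C\varepsilon^2|v^k|^2$. By (12),
$$\bar D_{k+1}\le(C\varepsilon^2+K\tau)|v^k|^2.$$
This forces $|v^k|\le2|v^{k+1}|$. Proposition 7 therefore applies with some $\theta=C\eta^2+K\tau$, and yields
$$D_n\le(C\eta^2+K\tau)|v^n|^2\qquad\text{for all }n\ge k.$$
Substituting in (10) proves the first inequality in (2) for $n\ge k$.

For $1\le n<k$, use $E'(\xi_t)=-w+A(\xi_t-u^0)+f(\xi_t)-f(u^0)$, with $\xi_t$ as in Lemma 6. This gives
$$\big|E(u^n)-E(u^{n-1})+\tau|v^n|^2\big|\le\tau\Big(|v^n-w||v^n|+C\tau a(\mathbf v^k)+K\tau|\mathbf v^k|_*^2\Big).$$
By (22) and (5), the right side is at most $(C\eta+K\sqrt\tau)\,\tau|v^n|^2$.

The second inequality in (2) follows on decreasing $\eta_0$ and $\tau_0$. ∎

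**Proof of Corollary 2.** Errors of size $o(\tau)$ in $|\cdot|_\tau$ change $\eta$ by $o(1)$ and keep the starting values bounded in $V$. So we may assume $u^j=u(j\tau)$.

Suppose $|\langle g,x\rangle|\le|x|_*$ for all $x$, and $0<t\le k\tau\le1$. Duality and the spectral theorem give
$$\|e^{-tA}g\|\le Ct^{-(1+s)/2},\qquad |e^{-tA}g|_\tau\le C\tau^{1/2}t^{-(1+s)/2}. \tag{23}$$
By the first bound and the contraction principle, the solution exists and is bounded in $V$ on a fixed initial interval. The function $U(t)=u(t)-u^0$ satisfies
$$U(t)=\int_0^te^{-t'A}w\,dt'-\int_0^te^{-(t-t')A}\big(f(u(t'))-f(u^0)\big)\,dt'.$$
Let $m=\sup_{t\le k\tau}|U(t)|_\tau$. In the norm $|\cdot|_\tau$, the first integral is at most $C\tau|w|$. Since $|U|_*\le\tau^{-s/2}m$, (23) bounds the second by $K\tau^{1-s}m$. Hence $m\le C\tau|w|$, and the second integral contributes at most $K\tau^{1-s}$ to $\eta$.

The first integral contributes $\phi_j(\tau A)w$ to $v^j$, where $\phi_j(z)=e^{-(j-1)z}(1-e^{-z})/z$. The quantities $|w-p|^2+\tau a(p)$ and $|\phi_j(\tau A)w-p|_\tau^2$ are the integrals of
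$$\frac z{1+z}\qquad\text{and}\qquad(1+z)\Big(\phi_j(z)-\frac1{1+z}\Big)^2,\qquad z=\tau\lambda,$$
against the spectral measure of $w$. Both functions are at most $C\min(z,1)$. Dominated convergence gives $\eta\to0$. ∎

If $w\in V$, this proof gives the mesh-independent bound
$$\eta\le C\frac{\sqrt{\tau a(w)}}{|w|}+K\tau^{1-s}$$
for exact starting values.

## 7. Proof of Theorem 4

**Part 1.** That $A_0$-stable methods of arbitrary order exist is due to Cryer [3]. We use the IMEX family of Rosales, Seibold, Shirokoff and Zhou [17], and verify (S) directly. For $0\le\alpha<1$ put
$$y=\frac{1-\zeta}{1-\alpha\zeta},\qquad\sigma=\Big(\frac{1-\alpha\zeta}{1-\alpha}\Big)^k,\qquad\rho=\sigma\sum_{j=1}^k\frac{1-\alpha^j}{j}y^j,\qquad\gamma=\sigma\,(1-y^k).$$
Then $\rho,\sigma,\gamma$ are polynomials in $\zeta$ of degree at most $k$, with $\gamma_0=0$ and $\sigma(1)=1$. Near $\zeta=1$ we have $-\log\zeta=\sum_{j\ge1}(1-\alpha^j)y^j/j$. So both $\rho+\sigma\log\zeta$ and $\rho+\gamma\log\zeta$ are $O((1-\zeta)^{k+1})$, and the method has order $k$.

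The polynomial $\sigma$ has no zero in the closed unit disc. The map $\zeta\mapsto y$ sends that disc onto the disc $\Delta_\alpha$ with diameter $[0,2/(1+\alpha)]$. Write $\rho/\sigma=(1-\alpha)\,y\,h_\alpha(y)$. As $\alpha\to1$, the polynomial $h_\alpha$ tends to $h_1=1+y+\dots+y^{k-1}$. Condition (S) follows once we show that
$$yh_\alpha(y)\notin(-\infty,0]\qquad\text{for }y\in\Delta_\alpha\setminus\{0\}. \tag{24}$$

First take $\alpha=1$. At $y=1$ the value is $k$. For $y\in\Delta_1\setminus\{0,1\}$,
$$yh_1(y)=\frac y{1-y}\,(1-y^k).$$
The first factor is nonzero and has nonnegative real part, since $\operatorname{Re}y\ge|y|^2$. The second has positive real part. So (24) holds for $\alpha=1$.

Suppose (24) fails at points $y_i$ for a sequence $\alpha_i\to1$. By the case $\alpha=1$ and compactness, $y_i\to0$. Then $y_i$ and $h_{\alpha_i}(y_i)$ both have positive real part for large $i$, so their product is not in $(-\infty,0]$. This is a contradiction. Hence (S) holds for all $\alpha<1$ sufficiently close to $1$.

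**Part 2.** Suppose the method is $A_0$-stable. Letting $z\to0$ and $z\to\infty$, Hurwitz's theorem shows that $b$ and $\sigma$ have no zero in the open disc. By hypothesis they have none on the circle. So (S) holds and Theorem 1 applies.

Conversely, suppose $(\rho+z\sigma)(\zeta_0)=0$ with $z>0$ and $|\zeta_0|\le1$. Then $\zeta_0\ne1$. Consider the heat equation on $(0,\pi)$ with Dirichlet conditions, and take $\tau=z/m^2$ with $m$ a large integer. If $\zeta_0=0$, the step equation is not uniquely solvable in any ball. Otherwise take
$$u^j=e^{-j\tau}\sin x+\varepsilon_m\operatorname{Re}(\zeta_0^{-j})\sin mx,\qquad0\le j<k.$$
If $\varepsilon_m>0$ tends to zero fast enough, the data satisfy the bounds of Theorem 1 with a fixed $R$, and $\eta\to0$.

The coefficient of $\sin mx$ in $u^n$ equals $\varepsilon_m\operatorname{Re}\zeta_0^{-n}$ for all $n$. Its increments do not tend to zero as $n\to\infty$. Thus $\sum_n|v^n|^2=\infty$, which contradicts (2) because $E\ge0$. ∎

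## 8. Sharpness of the remaining hypotheses

### Finite initial dissipation cannot be dropped

Apply BDF2 to the same heat equation, with the exact starting value $u^1=e^{-\tau A}u^0$. Let $\varphi_i$ be the normalized eigenfunction with eigenvalue $\lambda_i=4^{i!}$, and put
$$u^0=\sum_{i\ge1}\frac{\sqrt{i!}}{\lambda_i}\,\varphi_i.$$
Then $u^0\in D(A^\nu)$ for every $\nu<1$, but $Au^0\notin H$.

On a mode with $z=\tau\lambda$, the amplification factors satisfy
$$x_0=1,\qquad x_1=e^{-z},\qquad(3+2z)x_n=4x_{n-1}-x_{n-2}.$$
Let $g(z)=(x_3^2-x_2^2)/z$. Then $|g(z)|\le C/(1+z)$. At $z=\log4$ we have $x_2=0\ne x_3$, so $g(\log4)>0$. Moreover,
$$E(u^3)-E(u^2)=\frac\tau2\sum_i i!\,g(\tau\lambda_i).$$
Take $\tau=(\log4)/\lambda_j$. The term $i=j$ equals $j!\,g(\log4)$. The terms $i<j$ sum to $O((j-1)!)$, and the terms $i>j$ sum to $o(1)$. Hence $E(u^3)>E(u^2)$ along a sequence $\tau\to0$.

So the assumption $w\in H$ in Corollary 2 is sharp in the scale of spaces $D(A^\nu)$. Taking $u^0$ to be a small multiple of a single $\varphi_j$ shows likewise that Theorem 1 needs a condition on $\eta$.

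### The step restriction must depend on the size of the data

Identify $\mathbb R^2$ with $\mathbb C$, and take $A=0$. By the intermediate value theorem, choose $\kappa\in(0,\frac12)$ with $(\kappa-\kappa^5)/(1+\kappa^6)=4/11$. The polynomial
$$E(x,y)=\tfrac16\big((x-\kappa y)^6+(\kappa x+y)^6\big)$$
is strictly convex and invariant under multiplication by $\mathrm i$. Also
$$\nabla E(t,0)=t^5(1+\kappa^6)\big(1-\tfrac{4}{11}\mathrm i\big).$$
For BDF6, $\rho(-\mathrm i)=(-22+8\mathrm i)/15$. Given any $\tau>0$, choose $t>0$ with $\tau t^4(1+\kappa^6)=22/15$. Then $u^n=t\,\mathrm i^n$ is a solution of period four of the implicit BDF6 scheme.

Thus BDF6 has no global strict Lyapunov function for this energy, at any step size. The global form of the Stuart–Humphries conjecture therefore fails, as asserted in [11]. Theorem 3 shows that it does hold for semilinear problems on bounded sets of data, for every method satisfying (S), with a step restriction independent of the stiffness of $A$.
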